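# On the Continuity of the Total Variation Distance of Labelled Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total variation distance between two states of a labelled Markov chain is the largest difference between the probabilities that they give to a linear-time property. An arbitrarily small change of the transition probabilities can move it from zero to one. Fatmi, Kiefer, Parker and van Breugel characterised continuity for the probabilistic bisimilarity distance, which is only an upper bound on it. We solve the problem for the total variation distance itself. One formula gives the exact value to which the distance can jump in three settings: arbitrary perturbations, perturbations that preserve the graph, and graph-preserving families with shared parameters. In particular, on a fixed graph the distance can jump only where the rank of the chain drops. At distance zero, we decide continuity in polynomial time in all three settings, with one parameter in the third. At positive distance, we show that continuity is undecidable in all three.

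## 1 Introduction

Two states of a labelled Markov chain are *trace equivalent* if they generate the same distribution on infinite sequences of labels. This is the coarsest equivalence that preserves the probabilities of all linear-time properties, and it is decidable in polynomial time [15, 17]. Its quantitative counterpart is the *total variation distance*, the worst-case error made by checking such a property in one state instead of the other. This distance can be irrational [4], and comparing it with a threshold is undecidable [13]. The *probabilistic bisimilarity distance* [7] serves as a tractable upper bound [3].

Neither distance is continuous in the transition probabilities [6, 12]. Hence conclusions drawn from an estimated model may fail in the true system, however good the estimate. Fatmi, Kiefer, Parker and van Breugel [9, 10] determined when the bisimilarity distance is continuous, and they decide this in polynomial time. They go on to ask how far that distance can jump, and what happens when perturbations preserve the graph. Continuity of an upper bound, however, does not settle continuity of the error itself.

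**Example 1.** Let $s,t,u,u_1,u_2$ share a label, and let $y,z$ be absorbing states with labels of their own. The remaining transitions are
$$s\to\tfrac12u_1+\tfrac12u_2,\qquad u_1\to y,\qquad u_2\to z,\qquad t\to u,\qquad u\to\tfrac12y+\tfrac12z.$$
The bisimilarity distance of $s$ and $t$ is $\frac12$. Yet $s$ and $t$ are trace equivalent, and we will see that their total variation distance stays small under every small perturbation. ◀

In this paper, we characterise continuity of the total variation distance and answer both questions of [10] for this distance. To each invariant subspace $U$ of $\mathbb R^S$, where $S$ is the set of states, we attach a *distance modulo $U$*. Our results are as follows.

1. In each of three perturbation models, the distance can jump exactly to the distance modulo a subspace determined by the model (Theorem 16).
2. Whether the distance modulo $U$ is zero is decidable in polynomial time. Hence so is continuity at trace equivalent pairs (Theorem 24).
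3. At a trace equivalent pair, continuity under arbitrary perturbations implies a Lipschitz bound with an explicit constant (Theorem 14).
4. At positive distance, continuity is undecidable (Theorem 26), in contrast with the bisimilarity distance.

**Example 2.** The three models differ. In Example 1, let $u$ lead to fresh copies $y',z'$ of $y,z$. Now arbitrary perturbations can raise the distance of $s$ and $t$ from $0$ to $1$, whereas graph-preserving ones cause no jump. Next, replace $y$ and $y'$ by disjoint copies of a chain that tosses a fair coin forever. Then graph-preserving perturbations can raise the distance to $\frac12$. If only a common bias of the two coins varies, the distance remains $0$. ◀

The closest work besides [9, 10] is by Fatmi, Kiefer, Main and Parker [8]. They decide whether two states remain *exactly* equivalent under all graph-preserving perturbations. That requirement is stronger than continuity and fails in Example 1. We use a theorem of Chen and Kiefer [4], and our undecidability proof adapts a reduction of Kiefer [13]. The distance modulo $\{0\}$ is a linear relative of the forgetting of initial conditions by nonlinear filters [5, 11]. Our algorithm tests a first moment of matrix products through a second moment. Such comparisons between moments appear in work of Protasov and Voynov [16] and of Morris [14].

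Sections 2 and 3 set up the notation and a maximum principle. Section 4 introduces robust trace equivalence. Section 5 proves the characterisation, Section 6 gives the algorithm, and Section 7 proves undecidability. Section 8 lists open problems. The three longest proofs are in the appendices.

## 2 Preliminaries

A *labelled Markov chain* $\langle S,L,\tau,\ell\rangle$ has finite sets $S$ of states and $L$ of labels, a transition function $\tau$ that maps states to distributions on $S$, and a labelling $\ell:S\to L$. We fix such a chain, in which at least two labels occur. Let $m=|S|$, and let $p$ be the least positive transition probability.

Elements of $\mathbb R^S$ are row vectors. We write $e_s$ for the Dirac vector at $s$ and $\mathbf 1$ for the all-ones column. The positive and negative parts of $x$ are $x^+$ and $x^-$, and $|x|=x^++x^-$. The norm $\|x\|$ is the $\ell_1$-norm, and $\operatorname{dist}(x,U)=\min_{u\in U}\|x-u\|$. A sequence of subspaces converges if the orthogonal projections onto them converge.

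For a transition function $\sigma$, put $\|\sigma-\tau\|=\max_s\|\sigma(s)-\tau(s)\|$. The *graph* of $\tau$ has an edge from $s$ to $t$ if $\tau(s)(t)>0$. Let $\mathcal G$ be the set of transition functions with the same graph as $\tau$. It is convex, and open in its affine hull. A state is *recurrent* if it lies in a bottom strongly connected component (BSCC) of this graph. The *trace* of a path is its sequence of labels.

For $a\in L$, let $M^\sigma_a(s,t)=\sigma(s)(t)$ if $\ell(s)=a$, and $M^\sigma_a(s,t)=0$ otherwise. For a word $w=a_1\cdots a_n$, let $M^\sigma_w=M^\sigma_{a_1}\cdots M^\sigma_{a_n}$. We omit the superscript when $\sigma=\tau$. For all $x$ and $n$,
$$\sum_{|w|=n}\|xM_w\|\;\le\;\sum_{|w|=n}\big\||x|M_w\big\|\;=\;\|x\|.\tag{1}$$
A subspace $U$ is *invariant* if $UM_a\subseteq U$ for all $a\in L$.

**Definition 3.** States $s$ and $t$ *meet* if $M_w(s,u)>0$ and $M_w(t,u)>0$ for some word $w$ and state $u$. Otherwise they are *separated*. A vector $x$ is *separated* if $s$ and $t$ are separated whenever $x(s)>0>x(t)$.

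These notions depend only on the graph and the labels. A vector $x$ is separated if and only if $|xM_w|=|x|M_w$ for all $w$, that is, (1) is an equality for all $n$. The set of separated vectors is closed, and each $M_a$ maps it into itself.

We say that $z$ *conforms* to $x$ if $z(s)>0$ implies $x(s)>0$ and $z(s)<0$ implies $x(s)<0$. A vector that conforms to a separated vector is separated.

**Definition 4.** A strongly connected subgraph with at least one edge is *rigid* if, for each of its states $s$, all its infinite paths from $s$ have the same trace. We denote this trace by $\operatorname{tr}(s)$. Let
$$U_{\mathrm{rig}}=\operatorname{span}\{e_s-e_t\mid s,t\text{ lie in rigid BSCCs and }\operatorname{tr}(s)=\operatorname{tr}(t)\}.$$

If $\operatorname{tr}(s)=\operatorname{tr}(t)$, then all successors of $s$ and $t$ have a common trace. Hence $U_{\mathrm{rig}}$ is invariant.

## 3 Total Variation Distance

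For $x\in\mathbb R^S$, let $P^\sigma_x$ be the signed measure on $L^\omega$ with $P^\sigma_x(wL^\omega)=xM^\sigma_w\mathbf 1$. Its total variation norm is
$$\operatorname{tv}_\sigma(x)=\sup_n\sum_{|w|=n}|xM^\sigma_w\mathbf 1|.$$
The *total variation distance* of distributions $\mu,\nu$ on $S$ is
$$d_\sigma(\mu,\nu)=\sup_E|P^\sigma_\mu(E)-P^\sigma_\nu(E)|=\tfrac12\operatorname{tv}_\sigma(\mu-\nu).$$
We identify a state $s$ with $e_s$. As a supremum of continuous functions, $d_\sigma(\mu,\nu)$ is lower semi-continuous in $\sigma$. So it can only jump upwards.

Let $K_\sigma=\{x\mid P^\sigma_x=0\}$. This subspace is invariant for $\sigma$, and it is cut out by the equations $xM^\sigma_w\mathbf 1=0$ with $|w|<m$ [17]. We call $m-\dim K_\sigma$ the *rank* of $\sigma$. Distributions $\mu,\nu$ are *trace equivalent* if $\mu-\nu\in K_\tau$.

**Theorem 5** (consequence of [4, Theorem 7]). *If $d_\sigma(\mu,\nu)<1$, then there are a word $w$ and nonzero vectors $y,y'$ with $0\le y\le\mu M^\sigma_w$, $0\le y'\le\nu M^\sigma_w$ and $y-y'\in K_\sigma$.*

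**Corollary 6.** *Let $\sigma\in\mathcal G$, and let $x$ be separated with $\operatorname{tv}_\sigma(x)<\|x\|$. Then $K_\sigma$ contains a nonzero vector that conforms to $xM_w$ for some $w$.*

*Proof.* The measures $P^\sigma_{x^+}$ and $P^\sigma_{x^-}$ are not mutually singular. Apply Theorem 5 to $x^+$ and $x^-$ after normalising them. Since $x$ is separated, $x^+M^\sigma_w$ and $x^-M^\sigma_w$ have disjoint supports. These supports are the same as for $\tau$. So $y-y'$ is the required vector. ∎

**Definition 7.** A seminorm $\varphi$ on $\mathbb R^S$ is *harmonic* if $\varphi(x)\le\|x\|$ and $\varphi(x)=\sum_a\varphi(xM_a)$ for all $x$.

For example, $\operatorname{tv}_\tau$ is harmonic. The following definition provides further examples.

**Definition 8.** For an invariant subspace $U$, let
$$h_U(x)=\lim_n\sum_{|w|=n}\operatorname{dist}(xM_w,U).$$
The *distance modulo $U$* is $d^U(\mu,\nu)=\frac12h_U(\mu-\nu)$. For $U=\{0\}$ we write $h_0$ and $d^0$.

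The sums are nonincreasing in $n$, by (1) and invariance. Intuitively, $d^0$ is the distance seen by an observer who reads a long prefix of the trace and is then told the current state. For $d^U$, that observer cannot see differences that lie in $U$.

**Proposition 9.** *Let $U$ be invariant.*

*(a) The seminorm $h_U$ is the greatest harmonic seminorm that vanishes on $U$.*

*(b) If $\tau_k\to\tau$, then every subsequence of $(\operatorname{tv}_{\tau_k})_k$ has a further subsequence that converges to a harmonic seminorm $\varphi$, uniformly on bounded sets. If $U\subseteq K_{\tau_k}$ for all $k$, or if $K_{\tau_k}\to U$, then $\varphi$ vanishes on $U$.*

*Proof.* (a) It is immediate that $h_U$ is harmonic and vanishes on $U$. Any such $\varphi$ satisfies $\varphi(x)=\sum_{|w|=n}\varphi(xM_w)\le\sum_{|w|=n}\operatorname{dist}(xM_w,U)$.

(b) The seminorms are $1$-Lipschitz, so the Arzelà–Ascoli theorem applies. The equations $\operatorname{tv}_{\tau_k}(x)=\sum_a\operatorname{tv}_{\tau_k}(xM^{\tau_k}_a)$, and $\operatorname{tv}_{\tau_k}(u_k)=0$ for $u_k\in K_{\tau_k}$, pass to the limit. ∎

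Our main tool is the following maximum principle.

**Lemma 10.** *Let $U\subseteq W$ be invariant. Let $\varphi$ be a harmonic seminorm that vanishes on $U$ and differs from $h_U$ on $W$. Then there are $c>0$ and a nonzero separated $x\in W$ such that, for all $w$,*
$$h_U(xM_w)-\varphi(xM_w)=c\|xM_w\|\qquad\text{and}\qquad\operatorname{dist}(xM_w,U)=\|xM_w\|.$$

*Proof.* Let $g=h_U-\varphi\ge0$. Let $x$ maximise $g(x)/\|x\|$ on $W\setminus\{0\}$, with value $c>0$. By (1),
$$c\|x\|=g(x)=\sum_{|w|=n}g(xM_w)\le c\sum_{|w|=n}\|xM_w\|\le c\|x\|.$$
Both inequalities are therefore equalities. So $x$ is separated and $g(xM_w)=c\|xM_w\|$. For $u\in U$ we have $g(xM_w)=g(xM_w-u)\le c\|xM_w-u\|$, which gives the second equation. ∎

## 4 Robust Trace Equivalence

**Definition 11.** Distributions $\mu$ and $\nu$ are *robustly trace equivalent* if $d^0(\mu,\nu)=0$.

Since $\operatorname{tv}_\tau\le h_0$, this implies trace equivalence. We first show that the limit defining $h_0$ is approached at an explicit rate. Let $\lambda=p^{m^2}/m$.

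**Proposition 12.** *For all $x$ and $n$,*
$$0\le\sum_{|w|=n}\|xM_w\|-h_0(x)\le(1-\lambda)^{\lfloor n/m^2\rfloor}\|x\|.$$

*Proof.* Let $g(y)=\|y\|-h_0(y)$. The middle expression equals $\sum_{|w|=n}g(xM_w)$ and is nonincreasing in $n$. So it suffices to prove $\sum_{|w|=m^2}g(yM_w)\le(1-\lambda)g(y)$ for all $y$.

This is clear if $y$ is separated. Otherwise, let $\theta>0$ be the maximum of $\min(y(s),-y(t))$ over pairs $s,t$ that meet. Erasing all entries of absolute value at most $\theta$ leaves a separated vector $y'$ with $\|y-y'\|\le m\theta$. As $h_0(y')=\|y'\|$, we get $g(y)\le2m\theta$.

A maximising pair meets within $m^2$ steps, where at least $\theta p^{m^2}$ of positive mass cancels against negative mass. Hence
$$\sum_{|w|=m^2}g(yM_w)\le g(y)-2\theta p^{m^2}\le(1-\lambda)g(y).\qquad∎$$

**Theorem 13.** *For all $\sigma$ and $n$,*
$$d_\sigma(\mu,\nu)\le d^0(\mu,\nu)+n\|\sigma-\tau\|+(1-\lambda)^{\lfloor n/m^2\rfloor}.$$
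*If $d^0(\mu,\nu)=0$, then $d_\sigma(\mu,\nu)\le m^3p^{-m^2}\|\sigma-\tau\|$.*

*Proof.* Let $\varepsilon=\|\sigma-\tau\|$ and $x=\mu-\nu$. For every $y$ we have $\sum_a\|yM^\sigma_a-yM_a\|\le\varepsilon\|y\|$. Therefore $\operatorname{tv}_\sigma(y)\le\sum_a\operatorname{tv}_\sigma(yM_a)+\varepsilon\|y\|$. Iterating gives
$$\operatorname{tv}_\sigma(x)\le\sum_{|w|=n}\|xM_w\|+\varepsilon\sum_{i<n}\sum_{|w|=i}\|xM_w\|.$$
The first claim follows from Proposition 12, (1) and $\|x\|\le2$. If $h_0(x)=0$, let $n\to\infty$. By Proposition 12, the first term vanishes and the double sum is at most $2m^2/\lambda$. ∎

**Theorem 14.** *For trace equivalent $\mu$ and $\nu$, the following are equivalent.*

*(a) $\mu$ and $\nu$ are robustly trace equivalent.*

*(b) $d_\sigma(\mu,\nu)\le m^3p^{-m^2}\|\sigma-\tau\|$ for all $\sigma$.*

*(c) The function $\sigma\mapsto d_\sigma(\mu,\nu)$ is continuous at $\tau$.*

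Theorem 13 shows that (a) implies (b), and (b) clearly implies (c). That (c) implies (a) follows from Theorem 16(a) below.

**Example 15.** Robustly bisimilar states are robustly trace equivalent, because their bisimilarity distance is continuous [9] and bounds $d_\sigma$ [3]. The converse fails in Example 1, where $(e_s-e_t)M_w=0$ for $|w|=2$.

It fails even for bisimilar states. Take two disjoint copies of Example 1, and add equally labelled states $f\to\frac12s_1+\frac12t_2$ and $g\to\frac12s_2+\frac12t_1$. Then $f$ and $g$ are bisimilar, and they are robustly trace equivalent since $(e_f-e_g)M_w=0$ for $|w|=3$. But a bisimulation must match $s_1$ with $s_2$, which never meet. So $f$ and $g$ are not robustly bisimilar, and by [10] their bisimilarity distance jumps. ◀

## 5 Continuity

We now state the characterisation for arbitrary pairs. A limit superior is taken over all sequences that converge to $\tau$, including the constant one.

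**Theorem 16.** *Let $\mu$ and $\nu$ be distributions on $S$.*

*(a) $\displaystyle\limsup_{\sigma\to\tau}d_\sigma(\mu,\nu)=d^0(\mu,\nu)$.*

*(b) $\displaystyle\limsup_{\sigma\to\tau,\ \sigma\in\mathcal G}d_\sigma(\mu,\nu)=d^{U_{\mathrm{rig}}}(\mu,\nu)$.*

*(c) Let $\tau_k\in\mathcal G$ with $\tau_k\to\tau$ and $K_{\tau_k}\to U$. Then $U$ is invariant, $U\subseteq K_\tau$, and $\displaystyle\lim_kd_{\tau_k}(\mu,\nu)=d^U(\mu,\nu)$.*

*In each case, the distance is continuous at $\tau$ if and only if the right-hand side equals $d_\tau(\mu,\nu)$.*

Part (c) covers every graph-preserving family, however its probabilities depend on one another. Indeed, every sequence of subspaces of $\mathbb R^S$ has a convergent subsequence.

**Corollary 17.** *The total variation distance is continuous on every set of transition functions that have a common graph and a common rank.*

*Proof.* If the rank is constant, then $U$ in (c) has the dimension of $K_\tau$, so $U=K_\tau$. The constant sequence shows that $d^{K_\tau}=d_\tau$. ∎

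For parts (a) and (b), we reduce the problem to pairs of recurrent states.

**Lemma 18.** *Let $U$ be invariant, let $\tau_k\to\tau$, and let $U\subseteq K_{\tau_k}$ for all $k$. Suppose that $d_{\tau_k}(s,t)\to1$ for all separated recurrent $s,t$ with $e_s-e_t\notin U$. Then $\operatorname{tv}_{\tau_k}(x)\to h_U(x)$ for all $x$.*

*Proof.* Let $\varphi$ be a subsequential limit as in Proposition 9, and suppose that $\varphi\ne h_U$. Take $x$ and $c$ from Lemma 10 with $W=\mathbb R^S$. Fix $w$, put $y=xM_w$, and let $y'$ be $y$ with its non-recurrent entries erased.

If $y'(s)>0>y'(t)$, then $s$ and $t$ are separated. Moreover, $e_s-e_t\notin U$, since $\operatorname{dist}(y,U)=\|y\|$. So there are events $E^k_{st}$ whose probability under $\tau_k$ tends to $1$ from $s$ and to $0$ from $t$. The events $\bigcup_s\bigcap_tE^k_{st}$ show that $\varphi(y')=\|y'\|$. Consequently,
$$c\|y\|=h_U(y)-\varphi(y)\le\|y\|-\varphi(y)\le2\|y-y'\|.$$
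Sum this over $|w|=n$. The left-hand side gives $c\|x\|$. The right-hand side gives twice the mass that $|x|$ puts on non-recurrent states after $n$ steps. This mass tends to $0$, a contradiction. ∎

The next two propositions supply the perturbations. They are proved in Appendix B.

**Proposition 19.** *For all $\sigma$ in a dense subset of $\mathcal G$, we have $d_\sigma(s,t)=1$ for all separated recurrent $s,t$, unless both lie in rigid BSCCs and $\operatorname{tr}(s)=\operatorname{tr}(t)$.*

**Proposition 20.** *There is a sequence $\tau_k\to\tau$ with $d_{\tau_k}(s,t)\to1$ for all separated recurrent $s,t$.*

*Proof of Theorem 16.* We have $U_{\mathrm{rig}}\subseteq K_\sigma$ for all $\sigma\in\mathcal G$. So Proposition 9 gives the upper bounds in (a) and (b). By Lemma 18, these bounds are attained along sequences given by Propositions 20 and 19, respectively.

For (c), invariance and $U\subseteq K_\tau$ follow by taking limits. Pass to a subsequence along which $\operatorname{tv}_{\tau_k}\to\varphi$, and suppose that $\varphi\ne h_U$. Take $x$ and $c$ from Lemma 10. Then $\varphi(x)\le(1-c)\|x\|$, so $\operatorname{tv}_{\tau_k}(x)<\|x\|$ for large $k$.

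Corollary 6 gives words $w_k$ and unit vectors $z_k\in K_{\tau_k}$ that conform to $xM_{w_k}$. There are only finitely many sign patterns. So, along a subsequence, the $z_k$ conform to a single $xM_w$ and converge to a unit vector $z\in U$, which also conforms to $xM_w$. For small $\eta>0$ we obtain
$$\|xM_w-\eta z\|=\|xM_w\|-\eta.$$
This contradicts $\operatorname{dist}(xM_w,U)=\|xM_w\|$. Hence every subsequential limit equals $h_U$.

The last claim follows from lower semi-continuity. ∎

**Example 21.** Part (c) needs the graph to be preserved. Let $y,y'$ be absorbing states with one label, and let $z$ be absorbing with another. Let $\tau_\varepsilon$ move to $z$ with probability $\varepsilon$ from $y$ and $2\varepsilon$ from $y'$. Then $K_{\tau_\varepsilon}=\{0\}$ and $d^0(y,y')=1$. However, $d_{\tau_\varepsilon}(y,y')$ tends to $\frac14$, the distance between the exponential distributions with rates $1$ and $2$. ◀

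## 6 Algorithm for Deciding Continuity

By Theorem 16, deciding continuity at distance zero amounts to deciding whether $h_U(\mu-\nu)=0$. The sums defining $h_U$ involve absolute values and have exponentially many terms. We show that inside one BSCC the absolute values can be replaced by squares, which linear algebra can handle.

For invariant $U\subseteq W$, let $A_a$ be a matrix of the map that $M_a$ induces on $W/U$. Let $\rho(W/U)$ be the spectral radius of $\sum_aA_a\otimes A_a$, and let it be $0$ if $W=U$. We abbreviate $\rho(W/\{0\})$ to $\rho(W)$.

**Lemma 22.** *Suppose that the graph is strongly connected, and let $U\subseteq W$ be invariant. Then $\rho(W/U)\le\rho(\mathbb R^S)$. If $W\ne U$, then $\rho(W/U)$ is an eigenvalue of $\sum_aA_a\otimes A_a$. Moreover, the following are equivalent.*

*(i) $h_U$ does not vanish on $W$.*

*(ii) There are $c>0$ and a nonzero separated $x\in W$ with $\operatorname{dist}(xM_w,U)\ge c\|xM_w\|$ for all $w$.*

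*(iii) $\rho(W/U)=\rho(\mathbb R^S)$.*

The proof is in Appendix A. Let $B_1,\dots,B_r$ be the BSCCs. Let $F_i$ be the space of vectors supported on $B_1\cup\dots\cup B_i$, with $F_0=\{0\}$ and $F_{r+1}=\mathbb R^S$. All $F_i$ are invariant.

> **Algorithm 1: Distance zero modulo $U$**
>
> *Input:* a chain, distributions $\mu,\nu$ and a basis of an invariant subspace $U$, all rational.
>
> *Output:* whether $d^U(\mu,\nu)=0$.
>
> 1. $W\gets U+\operatorname{span}\{(\mu-\nu)M_w\mid w\in L^*\}$
> 2. **for** $i=1,\dots,r$ **do**
> 3. &emsp; $W_i\gets\{x|_{B_i}\mid x\in W\cap F_i\}$ and $U_i\gets\{x|_{B_i}\mid x\in U\cap F_i\}$
> 4. &emsp; **if** $\rho(W_i/U_i)=\rho(\mathbb R^{B_i})$ in the chain restricted to $B_i$ **then return** false
> 5. **return** true

**Proposition 23.** *Algorithm 1 is correct and runs in polynomial time.*

*Proof.* The kernel of $h_U$ is an invariant subspace that contains $U$. So $d^U(\mu,\nu)=0$ if and only if $h_U$ vanishes on $W$. Since $W$ has finite dimension, this says that the quotient $W/U$ *decays*, meaning that $\sum_{|w|=n}\|A_w\|\to0$ in operator norm.

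These sums are submultiplicative in $n$, so decay is always exponential. It follows that a block triangular family decays if and only if both diagonal blocks do. Indeed, the off-diagonal block of $A_w$ is a sum of $n$ products, and summing its norm over $w$ gives $O(n\theta^n)$ for some $\theta<1$.

Filter $W/U$ by the invariant subspaces $((W\cap F_i)+U)/U$. The successive quotients are isomorphic to
$$(W\cap F_i)\big/\big((W\cap F_{i-1})+(U\cap F_i)\big).$$
For $i=r+1$, this is a subquotient of $\mathbb R^S/F_r$. It decays because the chain almost surely enters a BSCC. For $i\le r$, restriction to $B_i$ commutes with every $M_a$ and identifies the quotient with $W_i/U_i$. By Lemma 22, this quotient decays if and only if the test on line 4 fails.

Line 1 takes polynomial time [17], and line 3 is Gaussian elimination. On line 4, the case $W_i=U_i$ is trivial. Otherwise, both numbers are the largest real roots of characteristic polynomials of rational matrices of order at most $m^2$. Such roots can be compared in polynomial time [1]. ∎

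A *curve* through $\tau$ is a family $\tau_\varepsilon$ whose entries are polynomials in $\varepsilon$, given by lists of rational coefficients, such that $\tau_0=\tau$ and $\tau_\varepsilon\in\mathcal G$ for all small $\varepsilon>0$.

**Theorem 24.** *Given a rational chain and trace equivalent rational distributions, one can decide in polynomial time whether their total variation distance is continuous at $\tau$*

*(a) under arbitrary perturbations,*

*(b) under graph-preserving perturbations,*

*(c) along a given curve, as $\varepsilon\downarrow0$.*

*Proof.* By Theorem 16 and Proposition 23, it remains to compute $U$. In (a) it is $\{0\}$.

In (b), recurrent states $s,t$ lie in rigid BSCCs and have the same trace exactly when no two paths of equal length from $s$ and $t$ end in different labels. This is a reachability test on $S\times S$.

In (c), run the algorithm of [17] over $\mathbb Q(\varepsilon)$. It finds words of length less than $m$ whose vectors $M^{\tau_\varepsilon}_w\mathbf 1$ form a basis of the span of all such vectors. Let $G$ have this basis as its columns. For small $\varepsilon>0$, the orthogonal projection onto $K_{\tau_\varepsilon}$ is $I-G(G^\top G)^{-1}G^\top$. These steps need only ranks and determinants of univariate polynomial matrices of polynomial degree, so they take polynomial time. The entries of the projection are bounded rational functions of $\varepsilon$. Their limits at $0$ form the projection onto $U$. ∎

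**Remark 25.** With several parameters, continuity at distance zero remains decidable. For a semialgebraic family in $\mathcal G$, the set of limits $U$ in Theorem 16(c) is first-order definable over the reals. So is the test performed by Algorithm 1. The first-order theory of the reals is decidable [1].

## 7 Undecidability

Theorem 24 cannot be extended to positive distances.

**Theorem 26.** *Given a rational chain and states $s,t$, it is undecidable whether $d_\sigma(s,t)$ is continuous at $\tau$. This holds in each of the three settings of Theorem 24.*

*Proof.* Consider a probabilistic automaton with states $Q$, alphabet $\Sigma$, stochastic matrices $T_a$, initial distribution $\alpha$ and accepting set $F$. Let $f(w)$ be the probability that it accepts $w$. It is undecidable whether $f(w)>\frac12$ for some $w$ [15].

Let $\beta$ be the distribution on $\Sigma\cup\{\#\}$ that gives $\frac12$ to $\#$ and is uniform on $\Sigma$. Extend it multiplicatively to words. The chain has the following states.

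- States $s,t,z$ have a fresh label $\bot$, and $z$ is absorbing.
- For $q\in Q\cup\{*\}$ and $b\in\Sigma\cup\{\#\}$, the state $(q,b)$ has label $b$.
- There are two disjoint *coins*. Each has two states, with fresh labels $0$ and $1$, and all four transition probabilities equal to $\frac12$. Let $c_1,c_2$ be the states labelled $0$.

For $a\in\Sigma$ and $q\in Q$, the remaining transitions are
$$\begin{aligned}
s&\to\textstyle\sum_b\beta(b)\,(*,b), & t&\to\textstyle\sum_{q,b}\alpha(q)\beta(b)\,(q,b),\\
(*,a)&\to\textstyle\sum_b\beta(b)\,(*,b), & (q,a)&\to\textstyle\sum_{q',b}T_a(q,q')\beta(b)\,(q',b),\\
(*,\#)&\to\tfrac12c_1+\tfrac12c_2, & (q,\#)&\to c_1\text{ if }q\in F,\text{ and }z\text{ otherwise.}
\end{aligned}$$
For $w\in\Sigma^*$,
$$(e_s-e_t)M_{\bot w\#}=\beta(w\#)\Big(\big(\tfrac12-f(w)\big)e_{c_1}+\tfrac12e_{c_2}-\big(1-f(w)\big)e_z\Big).$$
The states $c_1,c_2,z$ are pairwise separated, so $h_0$ of this vector is its norm. Since $c_1$ and $c_2$ are trace equivalent, $\operatorname{tv}_\tau$ of this vector is $2\beta(w\#)(1-f(w))$. Both seminorms are harmonic, and $\#$ occurs almost surely. Summing over $w$ gives
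$$d^0(s,t)-d_\tau(s,t)=\sum_{w\in\Sigma^*}\beta(w\#)\max\big(f(w)-\tfrac12,\,0\big).$$

Now let $\tau_\varepsilon$ give the first coin the bias $\frac12+\varepsilon$. For $\varepsilon>0$, all separated recurrent states have distance $1$, by their labels or by the law of large numbers. By Lemma 18, $d_{\tau_\varepsilon}(s,t)\to d^0(s,t)$. By Theorem 16(a), the limit superior is therefore $d^0(s,t)$ in all three settings. So the distance is continuous if and only if $f(w)\le\frac12$ for all $w$. ∎

The size of the jump under arbitrary perturbations can still be computed to any precision. Proposition 12 approximates $d^0$, and [4] approximates $d_\tau$.

## 8 Conclusions and Future Work

We have determined the limiting behaviour of the total variation distance in three perturbation models. In each of them, continuity is decidable in polynomial time at distance zero and undecidable in general. Robust trace equivalence is strictly coarser than robust bisimilarity. It is the coarsest relation whose pairs nearly agree on all linear-time properties under all small perturbations.

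Families that both share parameters and add transitions remain open, and Example 21 shows that they behave differently. We also do not know the exact complexity of continuity for graph-preserving families with several parameters. Finally, Algorithm 1 has not been implemented.

## A Linear Algebra

We use the Perron–Frobenius theorem for cones [2, Chapter 1]. It states that if a linear map preserves a closed, pointed, convex cone with nonempty interior, then its spectral radius is an eigenvalue with an eigenvector in the cone.

For square matrices $A_a$, the map $\mathcal E(Q)=\sum_aA_aQA_a^\top$ has the matrix $\sum_aA_a\otimes A_a$. Write $\|\cdot\|_F$ for the Frobenius norm. Then
$$\|\mathcal E^n(Q)\|_F\le\|Q\|_F\sum_{|w|=n}\|A_w\|_F^2,\qquad\operatorname{trace}\mathcal E^n(I)=\sum_{|w|=n}\|A_w\|_F^2.$$
So $\mathcal E$ and its restriction to symmetric matrices both have spectral radius
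$$\lim_n\Big(\sum_{|w|=n}\|A_w\|^2\Big)^{1/n},\tag{2}$$
where any matrix norm may be used.

*Proof of Lemma 22.* Let $\rho=\rho(\mathbb R^S)$, which is positive. The case $W=U$ is trivial, so assume $W\ne U$. In the quotient norm, the operator norm of $A_w$ is at most that of $M_w$. Hence (2) gives $\rho(W/U)\le\rho$.

Apply the cone theorem to the positive semidefinite matrices on $W/U$. It shows that $\rho(W/U)$ is an eigenvalue. It also gives a nonzero positive semidefinite quadratic form $\Psi$ on $W$ that vanishes on $U$ and satisfies
$$\sum_a\Psi(yM_a)=\rho(W/U)\,\Psi(y).$$

Next, apply it to the symmetric $S\times S$ matrices that are both positive semidefinite and entrywise nonnegative. This gives such a matrix $Q\ne0$ for which $\Phi(y)=yQy^\top$ satisfies $\sum_a\Phi(yM_a)=\rho\,\Phi(y)$.

Some diagonal entry $Q(t,t)$ is positive. For any $s$, choose $w$ with $M_w(s,t)>0$. Then $\rho^{|w|}Q(s,s)\ge M_w(s,t)^2Q(t,t)>0$. So $Q$ has a positive diagonal. On nonnegative vectors, $\Phi$ is therefore strictly increasing in each coordinate, and it lies between two positive multiples of $\|y\|^2$.

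*(i) ⇔ (ii).* Lemma 10 with $\varphi=0$ shows that (i) implies (ii). Conversely, (ii) gives $h_U(x)\ge c\|x\|>0$.

*(ii) ⇒ (iii).* Since $x$ is separated, there is $c'>0$ such that, for all $n$,
$$\sum_{|w|=n}\operatorname{dist}(xM_w,U)^2\ge c'\sum_{|w|=n}\Phi(|x|M_w)=c'\rho^n\Phi(|x|).$$
By (2), $\rho(W/U)\ge\rho$.

*(iii) ⇒ (ii).* Let $x$ maximise $\Psi(x)/\Phi(|x|)$ on $W\setminus\{0\}$, with value $\gamma>0$. Then
$$\rho^n\Psi(x)=\sum_{|w|=n}\Psi(xM_w)\le\gamma\sum_{|w|=n}\Phi(|xM_w|)\le\gamma\sum_{|w|=n}\Phi(|x|M_w)=\gamma\rho^n\Phi(|x|).$$
The two ends are equal, so equality holds term by term. Strict monotonicity of $\Phi$ gives $|xM_w|=|x|M_w$, so $x$ is separated. Also, $\Psi(xM_w)=\gamma\Phi(|xM_w|)$. Since $\Psi(y)$ is at most a constant times $\operatorname{dist}(y,U)^2$, (ii) follows. ∎

## B Discontinuity

A real analytic function on $\mathcal G$ either vanishes identically or has a closed, nowhere dense zero set. We use this fact to treat pairs in different BSCCs first, and then pairs in the same BSCC.

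**Lemma 27.** *Let $B\ne B'$ be BSCCs, with $B$ not rigid. For all $\sigma\in\mathcal G$ outside a nowhere dense set, $d_\sigma(s,t)=1$ for all $s\in B$ and $t\in B'$.*

*Proof.* Let $\pi^\sigma_B$ be the stationary distribution on $B$. From any state of $B$, a word $w$ almost surely occurs in the trace with frequency $f^B_w(\sigma)=\pi^\sigma_BM^\sigma_w\mathbf 1$. This is a rational function of $\sigma$. If $f^B_w(\sigma)\ne f^{B'}_w(\sigma)$, then all the distances in question are $1$. So it suffices to find $w$ for which the two functions differ.

Suppose there is no such $w$. The two functions depend on disjoint sets of variables, so every $f^B_w$ is constant. Choose one outgoing edge at each state of $B$ so that all states lead into a single cycle. Let $\sigma$ tend, on $B$, to this deterministic transition function. Its stationary distribution is unique, so $\pi^\sigma_B$ tends to the uniform distribution on the cycle. Hence at most $|B|$ words of each length have positive frequency.

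On the other hand, the trace of every finite path in $B$ has positive frequency. As $B$ is not rigid, some state starts two paths of equal length with different traces. Extend them to closed walks, and repeat these until their lengths agree. Concatenations of the two resulting walks give unboundedly many words of a common length, a contradiction. ∎

**Lemma 28.** *Let $B$ be a BSCC that is not rigid. There is a transition function $\sigma$ on $B$, using only edges of $B$, such that $K_\sigma$ contains no nonzero vector that is separated with respect to the graph of $B$.*

*Proof.* The idea is to construct a rare transition whose time can be read from the trace.

Every simple cycle is rigid, so $B$ has a maximal rigid subgraph $H_0$, and $H_0\ne B$. Choose an *ear*: a path $v_0v_1\cdots v_k$ with $k\ge1$ whose ends lie in $H_0$, whose inner states are distinct and lie outside $H_0$, and whose edges are not in $H_0$. Let $H$ be the union of $H_0$ and the ear. By maximality, $H$ is not rigid.

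The traces $\operatorname{tr}(s)$ of $H_0$ have a common period $q$, for instance the length of a closed walk through all its states. We claim that
$$\ell(v_0)\cdots\ell(v_{k-1})\operatorname{tr}(v_k)\ne\operatorname{tr}(v_0).$$
Otherwise, induction on the number of uses of the ear shows that every finite path in $H$ from $s\in H_0$ spells a prefix of $\operatorname{tr}(s)$. Since inner states of the ear have a forced path to $v_k$, the graph $H$ would then be rigid. Let $j$ be the first position, counted from $0$, at which the two sequences differ.

Let $n_0=2m$, and choose $\eta>0$ with $(n_0+q+j)\eta<\frac12$. Define $\sigma$ as follows.

- At $v_0$, enter the ear with probability $\eta$, and otherwise take a uniformly random edge of $H_0$.
- At any other state of $H$, take a uniformly random edge of $H$.
- Outside $H$, follow a shortest path to $H$.

Start from any distribution on $B$. Let $X_n$ and $Y_n$ be the state and the label at time $n$. Let $T$ be the first time $n$ with $(X_n,X_{n+1})=(v_0,v_1)$, which is almost surely finite. With probability greater than $\frac12$, we have $T\ge n_0+q$ and the ear is not entered at times $T+1,\dots,T+j$.

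On this event, $X_{n_0}\in H_0$. The labels from time $n_0$ onwards follow $\operatorname{tr}(X_{n_0})$ up to time $T+j-1$, and they deviate from it at time $T+j$. Thus $T=g(Y)$, where
$$g(Y)=\min\{n\ge n_0+q\mid Y_n\ne Y_{n-q}\}-j.$$
So, for every initial distribution, $X_{g(Y)}=v_0$ with probability greater than $\frac12$.

Now let $0\ne z\in K_\sigma$. Since $z\mathbf 1=0$, the vectors $z^+$ and $z^-$ normalise to distributions $\mu_1,\mu_2$ that induce the same law on traces. For $i=1,2$, consider the set of traces $Y$ for which $g(Y)$ is a natural number and
$$\big(\mu_iM^\sigma_{Y_0\cdots Y_{g(Y)-1}}\big)(v_0)>0.$$
Both sets have probability greater than $\frac12$ under the common law, so they intersect. Hence a state in the support of $z^+$ meets a state in the support of $z^-$, and $z$ is not separated. ∎

**Lemma 29.** *Let $B$ be a BSCC that is not rigid. For all $\sigma\in\mathcal G$ outside a nowhere dense set, $d_\sigma(s,t)=1$ for all separated $s,t\in B$.*

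*Proof.* We may assume that $S=B$. Call $\sigma\in\mathcal G$ *bad* if $K_\sigma$ contains a nonzero separated vector. By Corollary 6, it suffices to show that the bad functions form a nowhere dense set.

Let $\rho(\sigma)$ be the spectral radius of $E=\sum_aM^\sigma_a\otimes M^\sigma_a$. We first show that it is analytic on $\mathcal G$. The pairs $(s,s)$ lie in a single strongly connected component $D$ of the graph of $E$, and $D$ does not depend on $\sigma\in\mathcal G$. We have
$$\sum_{|w|=n}\|M^\sigma_w\|_F^2=\sum_{s,t}E^n\big((s,s),(t,t)\big),$$
and all paths counted on the right stay in $D$. By (2), $\rho(\sigma)$ is the Perron root of the irreducible block of $E$ on $D$. This root is simple, so it is analytic in $\sigma$.

Consider the matrix with columns $M^\sigma_w\mathbf 1$ for $|w|<m$. Let $\Delta(\sigma)$ be a minor of the largest size that does not vanish identically on $\mathcal G$. Where $\Delta\ne0$, Cramer's rule gives a basis of $K_\sigma$ in which the restrictions $A_a$ of the $M^\sigma_a$ have entries that are polynomials divided by powers of $\Delta$. Let $\chi_\sigma$ be the characteristic polynomial of $\sum_aA_a\otimes A_a$, with $\chi_\sigma=1$ if $K_\sigma=\{0\}$. For large $N$, the function
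$$\Gamma(\sigma)=\Delta(\sigma)^N\chi_\sigma(\rho(\sigma))$$
extends analytically to $\mathcal G$.

Apply Lemma 22 with $U=\{0\}$ and $W=K_\sigma$. It shows that a function $\sigma$ with $\Delta(\sigma)\ne0$ is bad if and only if $\Gamma(\sigma)=0$. If $\Gamma$ does not vanish identically, then all bad functions lie in the zero set of $\Delta\Gamma$, and we are done.

Otherwise, the bad functions are dense in $\mathcal G$. Let $\sigma$ be as in Lemma 28. It lies in the closure of $\mathcal G$, so it is the limit of bad functions $\sigma_k$. Choose separated unit vectors $z_k\in K_{\sigma_k}$. Any limit point of $(z_k)_k$ is a separated unit vector in $K_\sigma$, which contradicts Lemma 28. ∎

*Proof of Proposition 19.* States of rigid BSCCs with different traces have distance $1$ for every $\sigma\in\mathcal G$. Lemmas 27 and 29 cover the remaining pairs, outside a finite union of nowhere dense sets. ∎

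*Proof of Proposition 20.* Given $k$, choose $\sigma$ as in Proposition 19 with $\|\sigma-\tau\|\le1/k$. Let $C_1,C_2,\dots$ be the rigid BSCCs, and pick $v_i\in C_i$. All successors of $v_i$ share a label. Pick a state $u_i$ with a different label. Let $\sigma_\varepsilon$ agree with $\sigma$, except that
$$\sigma_\varepsilon(v_i)=(1-\varepsilon^i)\,\sigma(v_i)+\varepsilon^ie_{u_i}.$$
We claim that $d_{\sigma_\varepsilon}(s,t)\to1$ as $\varepsilon\downarrow0$, for all separated recurrent $s,t$.

If $d_\sigma(s,t)=1$, this follows from lower semi-continuity. Otherwise, $s\in C_i$ and $t\in C_j$ with $\operatorname{tr}(s)=\operatorname{tr}(t)$, and we may assume $i\le j$. Let $T$ be the first position at which the observed trace differs from $\operatorname{tr}(s)$. It is the time just after a new transition is first taken, and it is almost surely finite.

- Suppose $i<j$. The state $v_i$ has positive frequency in $C_i$. So the probability of $T\le\varepsilon^{-i-1/2}$ tends to $1$ from $s$. From $t$, it is at most $\varepsilon^{j-i-1/2}$, which tends to $0$.
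- Suppose $i=j$. If $T=n+1$ had positive probability from both $s$ and $t$, then both would reach $v_i$ in exactly $n$ steps within $C_i$, with equal labels. They would then meet. So the two laws of $T$ have disjoint supports, and the distance is $1$.

This proves the claim. Take $\tau_k=\sigma_\varepsilon$, with $\varepsilon$ so small that $\|\sigma_\varepsilon-\sigma\|\le1/k$ and all these distances are at least $1-1/k$. ∎
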